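# A short proof of the structure theorem for graphs with all holes the same length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cook, Horsfield, Preissmann, Robin, Seymour, Sintiari, Trotignon and Vušković described all graphs whose holes have one fixed length $\ell\ge7$. We give a short, self-contained proof of their theorem. After dominated vertices are deleted, every edge has an end with only one private neighbour. This determines the reduced graph, and the deleted vertices are then restored directly.

## 1. Introduction

A *hole* is an induced cycle of length at least four. A graph is *$\ell$-holed* if all its holes have length $\ell$. We prove the following theorem, whose terms are defined in Section 2.

**Theorem** (Cook et al. [1]). *Let $\ell\ge7$, and let $G$ be a graph with no clique cutset and no universal vertex. Then $G$ is $\ell$-holed if and only if it is a blow-up of an $\ell$-cycle or a blow-up of an $\ell$-framework.*

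**Previous proofs.** The theorem was found independently by two groups (see [4, 5]). Their joint paper [1] occupies 63 journal pages. It handles graphs with no theta, pyramid or prism by a decomposition theorem of Boncompagni, Penev and Vušković [3]. For the remaining graphs it classifies certain subgraphs called gates, chooses a frame with as many bars as possible and a maximal blow-up of it, and analyses how vertices and paths attach to these. Horsfield et al. [2] prove an equivalent description by another approach, which also uses [3] and treats the two parities separately. I know of no substantially shorter proof.

**What is new.** The contribution is the proof. It uses no outside decomposition theorem, no gates, and no attachment analysis for a maximal frame or blow-up. It has three steps.

1. Deleting dominated vertices preserves the hypotheses (Section 3).
2. In the resulting graph, for every edge $uv$, one of $N(u)\setminus N[v]$ and $N(v)\setminus N[u]$ is a single vertex (Section 4). This *edge lemma* is the main new ingredient, and it quickly determines the graph (Section 5).
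3. Grouping the deleted vertices by their neighbours in this graph gives the bags. Sorting by neighbourhood size gives the two trees (Section 6).

Sections 7 and 8 treat the extra condition for even $\ell$ and the converse.

**Borrowed ideas.** Lemmas 1 and 2 streamline arguments from the proofs of [1, 8.1 and 9.1], which we apply at the outset to an arbitrary neighbourhood. Frames, their length equations and the outline of the converse come from [1]. Fact (H4) and the construction of a tree from nested neighbourhoods go back to Wolk [6]. Lemma 13 is a variant of [1, 11.1], related to the Duchet–Flament–Slater characterisation of hypertrees (see [7]). Everything we use is proved below.

## 2. Definitions

Graphs are finite, simple and non-null, the empty set is a clique, and $\ell\ge7$ is fixed. We identify vertex sets with the subgraphs they induce, and write $N_X[v]=N[v]\cap X$.

The length of a path $P$ is $|P|$. A path is *through* $X$ if its interior lies in $X$. A *4-path* is an induced path with four vertices. Two vertices or sets *touch* if they intersect or are joined by an edge. A vertex $u$ *dominates* $v$ if $N[v]\subseteq N[u]$. A *chain* is an ordered clique in which each vertex dominates all later ones.

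A **blow-up of an $\ell$-cycle** is a graph partitioned into nonempty chains $W_1,\dots,W_\ell$ such that distinct chains touch only if they are cyclically consecutive.

### Frameworks

Take disjoint rooted trees $T_0,\dots,T_r$ with roots $s_0,\dots,s_r$. A root never counts as a leaf. For each $i\ge1$, make $s_i$ a child of a non-leaf vertex of $T_{i-1}$. We call the result a *row of tents* with *spine* $s_0,\dots,s_r$. Each $T_i$ with more than one vertex is a *tent* with *apex* $s_i$. The leaves of the tents form the *base*. The *closure* of a rooted tree joins each vertex to all its proper ancestors.

A *pattern* consists of integers $0\le m<k$ and a non-increasing function
$$f:\{m+1,\dots,k\}\to\{0,\dots,m\}$$
with $f(k)=0$, and with $f(m+1)=m$ if $\ell$ is even.

An **$\ell$-framework** with this pattern consists of disjoint rows of tents $T,S$ and disjoint paths $P_1,\dots,P_k$, called *bars*. The bar $P_i$ joins $a_i\in T$ to $b_i\in S$ and otherwise avoids $T\cup S$. Let $D$ be the union of the bars and the closures of $T$ and $S$. We require the following.

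* **(F1)** $T$ has spine $a_0,\dots,a_m$ and base $\{a_{m+1},\dots,a_k\}$.
* **(F2)** For odd $\ell$, $S$ has spine $b_k,\dots,b_{m+1}$ and base $\{b_1,\dots,b_m\}$, and all bars have length $(\ell-3)/2$. For even $\ell$, $S$ has spine $b_0,b_m,\dots,b_1$ and base $\{b_{m+1},\dots,b_k\}$, and $|P_i|$ is $\ell/2-1$ for $i\le m$ and $\ell/2-2$ for $i>m$.
* **(F3)** For $1\le i\le m<j\le k$, we have $a_ia_j\in E(D)$ exactly when $i\le f(j)$, and $b_ib_j\in E(D)$ exactly when $i>f(j)$.

For even $\ell$ there is one more condition. For $q\in T\cup S$, let $L(q)$ be the set of indices of the base vertices equal to or descended from $q$. Call $Z\subseteq\{m+1,\dots,k\}$ *arboreal* if there is a tree with vertex set $Z$ in which every nonempty set $L(q)\cap Z$ is connected.

* **(F4)** For even $\ell$, every nonempty fibre of $f$ is arboreal.

Let $e_{ij}$ be the number of edges of $D$ among $a_ia_j$ and $b_ib_j$. By (F1)–(F3),
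$$|P_i|+|P_j|+4-e_{ij}=\ell\qquad(i\ne j).\tag{1}$$

A graph $G$ is a **blow-up of the framework** if the following hold.

* **(B1)** $D$ is an induced subgraph of $G$, and $V(G)$ is partitioned into chains $W_t$ ($t\in D$), called *bags*, with $t$ first in $W_t$. If $t$ is on no bar, then $W_t=\{t\}$.
* **(B2)** Bags of distinct nonadjacent vertices do not touch. If $st$ is an edge of a bar, then $s$ is complete to $W_t$.
* **(B3)** If $s$ is a proper ancestor of $t$, then $W_s$ is complete to $W_t$, except possibly when $t$ is a base vertex and $s$ is a non-apex vertex of its tent. If $t$ is a base vertex, each vertex of $W_t$ is adjacent to an initial segment of the path from the root to the parent of $t$.

### Comparison with the wording of [1]

Chains express the compatible half-graph orderings of [1]. Condition (F3) puts $a_j$ in the tent with apex $a_{f(j)}$. For odd $\ell$, it puts $b_i$ in the tent with apex $b_j$, where $j$ is least with $f(j)<i$; this is the "spiral" of [1]. For even $\ell$, it puts $b_j$ in the tent with apex $b_{f(j)+1}$, or $b_0$ if $f(j)=m$. Each nonempty fibre then indexes the leaves of two paired tents, and (F4) says that these tents are "coarboreal".

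One clause of [1] needs care. It asks that, for adjacent $s,t$, every vertex of either bag have a neighbour in the other. Applied to the exceptional pairs in (B3), this would make them complete. However, the last clause of that definition and the proof in [1, Section 9] allow proper initial segments, and we follow this intended reading. For an example, take $\ell=8$, $m=0$, $k=3$, give $a_1,a_2$ a common parent other than $a_0$, and add a vertex adjacent only to $a_0$, $a_1$ and the middle vertex of $P_1$.

## 3. Deleting dominated vertices

We use four elementary facts about $\ell$-holed graphs.

* **(H1)** If $P,Q$ are paths or walks between two distinct nonadjacent vertices, and their interiors do not touch, then $|P|+|Q|\ge\ell$. Equality holds if both are induced paths.
* **(H2)** If $x,x'$ are nonadjacent neighbours of $p$, and a clique $K$ does not touch $p$, then one of $x,x'$ does not touch $K$. Otherwise (H1) gives $\ell\le5$.
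* **(H3)** If $N[v]$ contains four vertices of a hole $H$, then $H\subseteq N(v)$. Indeed $v\notin H$, and an arc of length at least two between consecutive neighbours of $v$ would form a shorter hole with $v$.
* **(H4)** In a graph with no 4-hole and no 4-path, one of any two adjacent vertices dominates the other. If the graph is connected, a vertex of maximum degree is therefore universal.

Call a graph *prime* if it is $\ell$-holed and has no clique cutset and no universal vertex. In this section $G$ is prime. For a vertex $v$, let $R_v$ be the set of vertices dominated by $v$, including $v$. Put $S_v=N[v]\setminus R_v$ and $C_v=V(G)\setminus N[v]$, so that $S_v=N(C_v)$.

**Lemma 1.** *For every vertex $v$:*

(a) *$C_v$ is nonempty and connected;*

(b) *every vertex of $R_v$ has two nonadjacent neighbours in $S_v$;*

(c) *an induced path between nonadjacent vertices of $S_v$ has length $\ell-2$ if it is through $C_v$, and length two if it is through $R_v$.*

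*In particular, every vertex lies in a hole.*

*Proof.* Let $C$ be a component of $G-N[v]$, let $Z=N(C)$, and let $R=V(G)\setminus(C\cup Z)$. Any two nonadjacent vertices of $Z$ are adjacent to $v$ and are joined through $C$. By (H1), statement (c) holds with $C,Z,R$ in place of $C_v,S_v,R_v$.

Call a vertex of $R$ *bad* if its neighbours in $Z$ form a clique. Suppose $U$ is a component of the set of bad vertices. Since $N(U)$ separates $U$ from $C$, it contains nonadjacent vertices $p,q$. Each is in $Z$ or has two nonadjacent neighbours in $Z$.

By (H2), choose $x\in N_Z[p]$ not touching $q$, and then $y\in N_Z[q]$ not touching $\{p,x\}$. Here we take $x=p$ if $p\in Z$, and $y=q$ if $q\in Z$. An induced $x$–$y$ path through $U\cup\{p,q\}$ is through $R$, so it has length two. Its middle vertex is neither $p$ nor $q$, and so is bad, a contradiction.

Thus no vertex is bad. As there is no 4-hole, $R\subseteq N[v]$. Hence $C=C_v$, $Z=S_v$ and $R=R_v$. ∎

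**Lemma 2.** *Let $U,Z$ be disjoint sets such that every vertex of $U$ has two nonadjacent neighbours in $Z$. For every 4-path $P$ there is an induced path of length at least three with interior in $V(P)$ and ends in $(V(P)\cup Z)\setminus U$.*

*Proof.* Let $P=p_1p_2p_3p_4$. If $p_1\in U$, then by (H2) it has a neighbour $x\in Z$ not touching $\{p_3,p_4\}$. Replace $P$ by whichever of $xp_2p_3p_4$ and $xp_1p_2p_3$ is a 4-path, and relabel. Now $p_1\notin U$.

If $p_4\in U$, it has a neighbour $y\in Z$ not touching $\{p_1,p_2\}$. One of $p_1p_2p_3y$ and $p_1p_2p_3p_4y$ is then the required path. ∎

**Lemma 3.** *No closed neighbourhood contains four vertices of a hole.*

*Proof.* Otherwise, by (H3), some hole $H$ lies in some $N(v)$. By Lemmas 1 and 2, $R_v$ contains no 4-path. So $H\cap S_v$ contains nonadjacent vertices $x,y$. Let $xq_1\dots q_ry$ be a longest $x$–$y$ arc of $H$; thus $r\ge3$. Let $xp_1\dots p_{\ell-3}y$ be an induced path through $C_v$.

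An edge $q_ip_j$ with $i<r$ and $j>1$ would give a $q_i$–$y$ path through $C_v$ shorter than $\ell-2$, contrary to Lemma 1(c). By this and the symmetric statement, the only possible edges between the two interiors are $q_1p_1$ and $q_rp_{\ell-3}$.

The two paths have total length $\ell+r-1$, and each of these chords shortens the cycle by one. Hence $r=3$ and both chords exist. In particular $q_1,q_3\in S_v$. Repeating the argument with $q_1,q_3$ in place of $x,y$ gives $\ell-3=3$, a contradiction. ∎

**Lemma 4.** *If neither end of an edge $uv$ dominates the other, then $uv$ lies in a hole, and no vertex dominates both $u$ and $v$.*

*Proof.* Put
$$X=N(u)\setminus N[v],\qquad Y=N(v)\setminus N[u],\qquad Z=V(G)\setminus(N[u]\cup N[v]).\tag{2}$$
The sets $X,Y$ are nonempty and do not touch. Since $G$ has a hole and $\ell\ge7$, Lemma 3 shows that $Z\ne\emptyset$. Both $X\cup Z=C_v$ and $Y\cup Z=C_u$ are connected, so every component of $Z$ touches both $X$ and $Y$. This gives a hole containing $uv$. A vertex dominating both $u$ and $v$ would contradict Lemma 3. ∎

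For each inclusion-maximal closed neighbourhood in $G$, choose one vertex having that neighbourhood. These vertices induce a *core* $F$ of $G$. Every vertex of $G$ is dominated by a vertex of $F$. Call a prime graph *reduced* if no vertex dominates another.

**Lemma 5.** *The core $F$ is reduced, and every vertex of $G$ has two nonadjacent neighbours in $F$.*

*Proof.* By Lemma 3, replacing a vertex of a hole by a vertex dominating it gives another hole. So we may move the vertices of a hole into $F$ one at a time. Doing this to all vertices but $u$ in a hole containing $u$ proves the second assertion. With Lemma 4, it also shows that every edge of $F$ lies in a hole of $F$. Thus no vertex dominates another in $F$.

To see that $F$ is prime, delete the vertices outside $F$ one at a time. No universal vertex arises, by Lemma 3, since $F$ contains a hole. It remains to show that if $G$ is prime and $v$ dominates $u\ne v$, then $G-u$ has no clique cutset.

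Suppose $K$ is one. Then $u$ has a neighbour in every component of $G-u-K$, so $v\in K$. The connected set $C_v$ therefore lies in a single component. A vertex $w$ in another component belongs to $R_v$. Its neighbours in $S_v$ differ from $u$ and touch both components, so they lie in $K$. This contradicts Lemma 1(b). ∎

## 4. The edge lemma

In this section the graph is reduced. For an edge $uv$, define $X,Y,Z$ by (2). As before, every component of $Z$ touches both $X$ and $Y$. Every $x\in X$ has a neighbour outside $N[u]$, which must lie in $Z$. Likewise every vertex of $Y$ has a neighbour in $Z$.

A *rung* is an induced path from $X$ to $Y$ through $Z$. Every rung forms a hole with $u,v$, so it has length $n=\ell-3\ge4$. No walk from $X$ to $Y$ through $Z$ is shorter. We write rungs as $P=p_0\dots p_n$ and $Q=q_0\dots q_n$, starting in $X$. It follows that
$$p_i=q_j\ \Rightarrow\ i=j,\qquad\quad p_i\text{ touches }q_j\ \Rightarrow\ |i-j|\le1.\tag{3}$$

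**Lemma 6.**

(a) *If two rungs touch, then their interiors touch.*

(b) *Every $x\in X$ and $y\in Y$ are joined by a rung.*

(c) *Every 4-path lies in a hole, and no neighbourhood contains a 4-path.*

*Proof.* (a) Suppose $P,Q$ touch but their interiors do not. By (3) and symmetry, we may assume that $\{p_0,p_1\}$ touches $\{q_0,q_1\}$. Then there is a $p_1$–$q_1$ path through $\{p_0,q_0\}$; take an induced one.

Also take an induced $p_1$–$q_1$ path through $\{p_2,\dots,p_n,v,q_n,\dots,q_2\}$. It contains both interiors and at least one more vertex. The two paths form a hole of length at least $2n=2\ell-6>\ell$, a contradiction.

(b) It suffices to show that $Z$ is connected. Recall that $X\cup Z$ is connected and every vertex of $X$ has a neighbour in $Z$. So if $Z$ is disconnected, there are equal or adjacent $x,x'\in X$ with neighbours in different components of $Z$. Rungs from $x,x'$ through these components contradict (a).

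(c) Apply (b) to the middle edge of the 4-path, and then use Lemma 3. ∎

**Lemma 7.** *If distinct $x,x'\in N(u)$ have a common neighbour $z\notin N[u]$, then $x$ has a neighbour outside $N[u]\cup N[x']$.*

*Proof.* The vertices $x,x'$ are adjacent, as there is no 4-hole. Since $x'$ does not dominate $x$, there is $w\in N(x)\setminus N[x']$. If $w\in N[u]$, then $w,u,x',z$ induce a 4-hole or a 4-path in $N(x)$. Both are impossible. ∎

**Lemma 8 (edge lemma).** *For every edge $uv$ of a reduced graph, $|X|=1$ or $|Y|=1$.*

*Proof.* Suppose $|X|,|Y|\ge2$.

*Step 1. There are rungs $P,Q$ such that $p_1$ does not touch $q_1$, and $p_{n-1}$ does not touch $q_{n-1}$.*

Call $N(p_1)\cap X$ the *$X$-type* of a rung $P$, and $N(p_{n-1})\cap Y$ its *$Y$-type*. If $p_1$ touches $q_1$, then $P,Q$ have the same $X$-type. For suppose $x\in X$ is adjacent to $p_1$ but not to $q_1$. Then $q_0$ is adjacent to $x$ by (H2), and to $p_1$ since there is no 4-hole. So $uxp_1q_1$ is a 4-path in $N(q_0)$, a contradiction.

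There are at least two $X$-types. Take a rung $P$ and $x\in X\setminus\{p_0\}$. If $x$ is not adjacent to $p_1$, any rung from $x$ has a different type. Otherwise Lemma 7 gives a neighbour $w$ of $p_0$ outside $N[u]\cup N[x]$. Then $wp_0uv$ is a 4-path, and a hole containing it gives a rung whose type omits $x$.

Likewise there are at least two $Y$-types. Take two rungs with different $X$-types. If their $Y$-types agree, a rung with another $Y$-type differs from one of them in both types. So some two rungs differ in both types, and these serve as $P,Q$.

*Step 2. $P$ and $Q$ do not touch.*

Otherwise, by Lemma 6(a), $p_i$ touches $q_j$ for some $0<i,j<n$. For any such pair, the walk $p_1\dots p_iq_j\dots q_1$ has length $i+j-1$, or $i+j-2$ if $p_i=q_j$. By (3), we may apply (H1) to this walk and $p_1p_0uq_0q_1$. We get $i+j\ge n$, with strict inequality if $p_i=q_j$. The same argument at the other end gives $i+j\le n$.

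Hence every such pair has $i+j=n$ and $p_i\ne q_j$. We may assume $i\ge j$, so $i=\lceil n/2\rceil$ and $j=\lfloor n/2\rfloor$. The path $p_0\dots p_iq_j\dots q_n$ is longer than $n$, so it has a chord. Since $2\le j\le i\le n-2$, the chord avoids $p_0$ and $q_n$ by (3). It can only be $p_jq_i$, with $i=j+1$. But then $p_jp_iq_jq_i$ is a 4-hole.

*Step 3. A contradiction.*

Take a rung $P'$ from $p_0$ to $q_n$. By Lemma 6(a), the union of the interiors of $P,P',Q$ is connected. Take a rung $Q'$ from $q_0$ to $p_n$ through this union. By Step 2, $Q'$ uses an interior vertex of $P'$. By (3), that vertex has the same index $i$ on both.

Thus there are walks through $Z$ of length $2i$ between $p_0,q_0$ and of length $2(n-i)$ between $p_n,q_n$. One has length at most $n=\ell-3$. Together with $p_0uq_0$ or $p_nvq_n$, it contradicts (H1). ∎

## 5. Reduced graphs

**Lemma 9.** *Let $F$ be reduced and not a cycle. Then $F$ has nonadjacent vertices $a_0,b_0$ with neighbourhoods $A=\{a_1,\dots,a_k\}$ and $B=\{b_1,\dots,b_k\}$, where $k\ge3$, such that $F-\{a_0,b_0\}$ consists of disjoint $a_i$–$b_i$ paths $P_i$ (possibly of length zero), together with some edges inside $A$ and inside $B$.*

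*Proof.* All degrees are at least two. A *cluster* is a component of the set of vertices of degree at least three. Let $U$ be a cluster. Choose a vertex $a\in U$ of maximum degree in $F$ among those in $U$, and call it the *centre*.

For $x\in N(a)$ we have $\deg x\le\deg a$. By Lemma 8, $x$ therefore has exactly one neighbour $x^+$ outside $N[a]$. By Lemma 7 the vertices $x^+$ are distinct, so $x$ and $x^+$ have no common neighbour. If $\deg x\ge3$, Lemma 8 applied to $xx^+$ now gives $\deg x^+=2$.

Consequently $U\subseteq N[a]$, and exactly $\deg a$ edges leave $U$: the edge $xx^+$ for each $x\in N(a)\cap U$, and the edge $ax$ for each $x\in N(a)\setminus U$. Only the centre can be incident with more than one of them. Also $F-U$ is connected, by Lemma 1(a).

A *thread* is a component of the set of degree-two vertices, together with the two edges attaching it to clusters. No thread has both ends in $U$, since $F-U$ is connected and at least three edges leave $U$. Thus clusters and threads are the vertices and edges of a connected loopless multigraph $M$, with minimum degree at least three and no cut vertex. It suffices to prove that $M$ has two vertices, and to take their centres as $a_0,b_0$.

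Give each thread its length, which is at least two, as its weight. A *corner* is a pair of threads at a cluster. Its weight is the distance in that cluster between their ends, which is at most two. Every cycle of $M$ yields a hole of $F$ by taking shortest paths inside the clusters. So the total weight $w(C)$ of the threads and corners of any cycle $C$ is $\ell$.

Suppose $M$ has at least three vertices. Then it has a cycle with at least three vertices. Adding an ear gives three internally disjoint paths $Q_1,Q_2,Q_3$ between clusters $U,V$, where $Q_1$ has an interior vertex $W$. A third edge at $W$ starts another ear $Q$, ending at a vertex $W'\ne W$ of $Q_1\cup Q_2\cup Q_3$.

If $W'\notin Q_1$, we have a subdivision of $K_4$. Each thread and each corner lies in as many of its four subdivided triangles as of its three subdivided quadrilaterals. Hence $4\ell=3\ell$, which is absurd.

So we may assume that $U,W,W',V$ lie in this order on $Q_1$, possibly with $W'=V$. Let $E$ be the subpath of $Q_1$ from $W$ to $W'$, and obtain $Q_1'$ by replacing $E$ with $Q$. Then
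$$w(Q_1\cup Q_2)+w(Q_1'\cup Q_3)-w(Q_2\cup Q_3)-w(Q\cup E)=0.$$
The threads of $Q_1$ between $U$ and $W$ contribute at least $4$ to the left side. Every other thread contributes at least $0$. So does every cluster, by the triangle inequality, except possibly $V$ when $W'=V$.

In that case $V$ contributes two corners positively and two negatively. If both positive corners have weight zero, all four threads end at the centre and the contribution is zero. Otherwise it is at least $1-4=-3$. So the left side is positive, a contradiction. ∎

The *frame* of a pattern is the subgraph of $D$ induced on the bars and the two spines. It depends only on the pattern. In a frame, write $A=\{a_1,\dots,a_k\}$, $B=\{b_1,\dots,b_k\}$ and $A^+=A\cup\{a_0\}$. Put $B^+=B\cup\{b_0\}$ for even $\ell$, and $B^+=B$ for odd $\ell$.

**Lemma 10.** *A reduced graph $F$ that is not a cycle is the frame of a pattern with $k\ge3$, such that:*

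(a) *in the graph $A$, each spine vertex dominates some other vertex, and likewise in $B$;*

(b) *if $\ell$ is odd, the graph $B$ has at least two universal vertices.*

*Proof.* Start with the notation of Lemma 9. By Lemma 6(c), $A$ contains no 4-path. It has no universal vertex, since such a vertex would dominate $a_0$. So $A$ is disconnected by (H4). The same holds for $B$.

The hole through $P_i$ and $P_j$ gives equation (1). With $x_i=|P_i|+2-\ell/2$, this reads
$$x_i+x_j=e_{ij}\in\{0,1,2\}.$$
In particular, at most one $x_i$ is negative.

Suppose $x_i>1$. Every $j$ with $e_{ij}\le1$ has $x_j<0$. Both $a_i$ and $b_i$ have a non-neighbour on their side, so the unique such $j$ has $e_{ij}=0$. A third index $h$ then has $x_h\ge-x_j=x_i$, giving $e_{ih}>2$. Hence all $x_i\le1$, and so all $x_i\ge-1$.

*Suppose $\ell$ is even.* If some $x_j=-1$, all the others equal $1$. Then $F$ consists of two $k$-cliques joined by $k$ paths of length $\ell/2-1$, with $a_0,b_0$ on the same path. Choose instead another vertex of its clique as $b_0$. Thus we may assume all $x_i\in\{0,1\}$. Call $i$ *upper* if $x_i=1$, and *lower* otherwise. The upper indices give cliques in both $A$ and $B$, the lower indices give stable sets, and mixed pairs have $e_{ij}=1$.

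*Suppose $\ell$ is odd.* Then all $x_i=\pm\frac12$. They are not all $\frac12$, since $A,B$ would then be complementary and both disconnected. Say $x_k=-\frac12$. Then $a_k,b_k$ are isolated in $A,B$, and $A-a_k$ and $B-b_k$ are complementary. By symmetry, assume $B-b_k$ is connected; it has a universal vertex by (H4).

Extend $P_k$ to $b_0$, and let this new end replace $b_k$ in $B$. Now all bars have length $(\ell-3)/2$, the graphs $A,B$ are complementary, and (b) holds.

Every graph or its complement is connected. So by (H4), we can list the indices so that for each $i$ but the last, either $a_i$ is adjacent to all later $a_j$, or $b_i$ is adjacent to all later $b_j$. Call $i$ *upper* or *lower* accordingly, and give the last index the label of its predecessor. In $A$, the upper indices give a clique and the lower indices a stable set. Each upper $a_i$ dominates all later vertices of $A$, each lower $b_i$ dominates all later vertices of $B$, and the last two vertices are twins. This will give (a).

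*In both cases,* number the upper indices $1,\dots,m$ so that $N_A[a_1]\supseteq\dots\supseteq N_A[a_m]$, using (H4). For a lower index $j$, let $f(j)$ be the degree of $a_j$ in $A$. Number the lower indices so that $f$ is non-increasing. Then (F3) holds.

Since $A$ is disconnected, $m<k$ and $f(k)=0$. For even $\ell$, $B$ is disconnected too, so $f(m+1)=m$. In that case $a_i$ dominates $a_{m+1}$ in $A$ and $b_i$ dominates $b_k$ in $B$, for $1\le i\le m$, which gives (a). ∎

## 6. Restoring the dominated vertices

Let $G$ be prime, with core $F$. For each vertex $t$ on a bar of $F$, or each $t\in F$ if $F$ is a cycle, define the bag
$$W_t=\{u\in V(G):N_F[u]=N_F[t]\}.$$
A vertex of $F$ that dominates $u\in W_t$ dominates $t$ in $F$, so it equals $t$. Thus $t$ dominates all of $W_t$. The set $W_t$ is a clique, since its members have two nonadjacent common neighbours. By Lemma 4 it is a chain, with $t$ first. Moreover:

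> $(*)$ Every vertex touching $W_t$ touches $t$. Every vertex of $F$ touching $t$ touches every vertex of $W_t$.

In particular these bags satisfy (B2).

If $t$ has degree two in $F$, every vertex dominated by $t$ lies in $W_t$, by Lemma 5. **So if $F$ is a cycle, $G$ is a blow-up of an $\ell$-cycle.**

Assume now that $F$ is a frame as in Lemma 10. Define
$$R_A=\{u\in V(G):N_F[u]\subseteq A^+\},\qquad J=R_A\cup\bigcup_{t\in A}W_t,$$
and define $R_B$ similarly. By Lemma 5, every vertex of $R_A$ has two nonadjacent neighbours in $A$. We argue for the side $A$. Everything applies equally to $B$, omitting references to $a_0$ when $\ell$ is odd.

Any two vertices of $A$ have a common neighbour in $A^+$, and $A^+-a_i$ is connected for $i\ge1$. (For $B$ and odd $\ell$, use Lemma 10(b).) Let $d_{ij}\in\{1,2\}$ be the distance between $a_i,a_j$ in $A^+$. Let $O_{ij}$ be the path formed by $P_i$, a shortest $b_i$–$b_j$ path in $B^+$, and $P_j$. It has length $\ell-d_{ij}$. Its ends may be replaced by any members of their bags. As bars have length at least two, no vertex of $J$ outside these two bags touches its interior.

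**Lemma 11.**

(a) *The bags, $R_A$ and $R_B$ partition $V(G)$, and $R_A$ has no neighbours outside $J$.*

(b) *Bags of adjacent vertices of $A$ are complete to each other.*

(c) *Every 4-path in $J$ has two vertices in the same bag.*

(d) *If $z\in R_A$ is adjacent to a spine vertex $a_i\in A$, then $z$ is complete to $W_{a_i}$.*

*Proof.* (a) The sets are disjoint and cover $F$. Let $u\notin F\cup R_A\cup R_B$, and let $t\in F$ dominate $u$. Then $t$ is on a bar. We show that $u\in W_t$, which we already know if $t$ is interior to its bar.

So let $t=a_i$. Then $u$ is adjacent to the neighbour of $a_i$ on $P_i$. By Lemma 5, it also has a neighbour in $A^+-a_i$. Suppose $u$ is not adjacent to $a_j\in A$. By (H1) and $O_{ij}$, an induced $u$–$a_j$ path through $A^+-a_i$ has length $d_{ij}$. So $d_{ij}=2$, and $u,a_j$ have a common neighbour in $A^+$.

This proves $N_A[u]=N_A[a_i]$. Taking $a_j$ in a different component of $A$ from $a_i$ shows that $u$ is adjacent to $a_0$. Hence $u\in W_{a_i}$.

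Finally, if $w$ has a neighbour in $R_A$, any vertex of $F$ dominating $w$ lies in $A^+$. So $w\in J$.

(b) Otherwise replace the ends of $O_{ij}$ by nonadjacent members of their bags, and add a common neighbour of $a_i,a_j$ in $A^+$. This gives a hole of length $\ell+1$.

(c) Otherwise apply Lemma 2 with $U=R_A$ and $Z=A$. We obtain an induced path in $J$ of length at least three, with ends in bags $W_{a_i},W_{a_j}$. No interior vertex shares a bag with an end: this holds for an old end by assumption, and a new end dominates its whole bag. By (b), $d_{ij}=2$. Adding the interior of $O_{ij}$ gives a hole longer than $\ell$.

(d) Suppose $z$ is not adjacent to $w\in W_{a_i}$. By (H2), $z$ has a neighbour $x\in A$ not touching $w$, and hence not touching $a_i$. By Lemma 10(a), $a_i$ dominates some $a_j\ne a_i$ in $A$, so $x$ does not touch $a_j$ either. One of $xza_jw$ and $xza_ia_j$ is a 4-path contradicting (c). ∎

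Put $J'=R_A\cup A$, and set $W_t=\{t\}$ for $t\in R_A$. By Lemma 11(c), $J'$ contains no 4-path.

**Lemma 12.** *$J'$ is the closure of a row of tents that has the spine and base prescribed by the pattern and satisfies (B3).*

*Proof.* We first make two observations about adjacent vertices $p,q\in J'$.

(i) *If $q$ has a neighbour $z\in J'$ not touching $p$, then it has one in $A$.* Indeed, if $z\in R_A$, then (H2) gives a neighbour $x\in A$ of $z$ not touching $p$. Since $xzqp$ is not a 4-path, $x$ is adjacent to $q$.

(ii) *If $p\in A$ and $N_A[q]\subseteq N_A[p]$, then $N_J[q]\subseteq N_J[p]$.* This follows from (i) for neighbours in $J'$, and from $(*)$ for the other neighbours.

The neighbours in $A$ of a base vertex form a clique. By two applications of (i), so do its neighbours in $J'$.

Let $I$ be the set of non-base vertices of $J'$. Adjacent $p,q\in I$ have nested closed neighbourhoods in $J$. Otherwise $J$ contains a 4-path $p'pqq'$. By Lemma 11(b,d), $W_p$ is complete to $W_q$, so $p'\notin W_p$ and $q'\notin W_q$. This contradicts Lemma 11(c).

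List the vertices $p\in I$ by decreasing $|N_J[p]|$. Break ties by putting spine vertices first, in spine order. Then append the base vertices. The first spine vertex touches every vertex of $A$, so it is universal in $J$, by $(*)$ and the absence of 4-holes. It therefore comes first. By (ii) and (F3), the whole spine appears in its prescribed order.

If $p$ precedes $q$ and is adjacent to it, then $p$ dominates $q$ in $J'$, and even in $J$ when $q\in I$. Make each vertex but the first a child of its last earlier neighbour. By induction, the proper ancestors of a vertex are exactly its earlier neighbours. So we have a rooted tree $T$ with closure $J'$, in which base vertices have no children.

Cut each non-root spine vertex from its parent. To see that $T$ is a row of tents, we need only check that no non-spine vertex $z\in R_A$ is a leaf of its piece. Since $z$ has two nonadjacent neighbours, it has a child in $T$. If it is a leaf of its piece, its only child is a spine vertex $s\in A$. Then $N_A[z]=N_A[s]$, so by (ii) our ordering puts $s$ before $z$, a contradiction.

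Finally, let $s$ be a proper ancestor of $t$. If $t\in I$ or $s\in A$, their bags are complete by Lemma 11(b,d). If $t$ is a base vertex and $w\in W_t$, the neighbours of $w$ in $I$ are ancestors of $t$ and include the apex of its tent, by $(*)$. They are closed under taking ancestors, because ancestors in $I$ dominate in $J$. This proves (B3). ∎

Apply Lemma 12 to both sides to obtain $T$ and $S$. With the bars of $F$, they satisfy (F1)–(F3). By $(*)$ and Lemmas 11(a) and 12, $G$ satisfies (B1)–(B3). Only (F4) remains.

## 7. The condition for even $\ell$

Let $\ell$ be even, and assume (F1)–(F3). Two sets $L(q)$ from the same tree are nested or disjoint. An *alternating cycle* is a cyclic sequence $q_1,\dots,q_n$, with $n\ge4$ even and terms alternately in $T$ and $S$, such that consecutive sets $L(q_i)$ intersect, while those from the same tree are pairwise disjoint.

**Lemma 13.** *Condition (F4) holds if and only if there is no alternating cycle.*

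*Proof.* Suppose there is no alternating cycle. We show by induction that every nonempty $Z\subseteq\{m+1,\dots,k\}$ is arboreal. Let $|Z|\ge2$. The maximal proper subsets of $Z$ of the form $L(q)\cap Z$, with $q\in T$, partition $Z$. The tree $S$ gives a second partition.

The bipartite graph recording which parts intersect is a forest, since a cycle in it would give an alternating cycle. It has a leaf, so some part $X$ of one partition lies inside a part $Y$ of the other.

By induction, take suitable trees $\tau$ on $Z\setminus X$ and $\tau'$ on $Y$. If $X=Y$, join them by any edge. Otherwise replace the subtree of $\tau$ on $Y\setminus X$ by $\tau'$. The result is a tree on $Z$. Each nonempty set $L=L(q)\cap Z$ other than $Z$ is contained in $Y$ or disjoint from $X$. In the first case it is connected in $\tau'$. In the second it is connected in $\tau$, and $L\cap Y$ is empty or connected in $\tau'$. Either way it is connected in the new tree.

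Conversely, assume (F4). Let $Z_0,\dots,Z_r$ be the nonempty fibres, in increasing order of $f$, each with its tree. For $s<r$, the spine of $T$ continues from some non-leaf vertex of the tent of $Z_s$; let $x_s\in Z_s$ index a leaf below that vertex. For $s>0$, define $y_s\in Z_s$ in the same way using $S$. Join the trees by the edges $x_sy_{s+1}$.

Each $L(q)$ meets an interval of fibres, and if it meets both $Z_s$ and $Z_{s+1}$, it contains $x_s$ and $y_{s+1}$. So every $L(q)$ is a subtree of the combined tree. Root this tree. Given an alternating cycle, choose $i$ so that the top vertex of $L(q_i)$ is as deep as possible. Both $L(q_{i-1})$ and $L(q_{i+1})$ contain that vertex, contradicting their disjointness. ∎

Return to the prime graph $G$ of Section 6, and suppose there is an alternating cycle. Choose $j_i\in L(q_i)\cap L(q_{i+1})$. These indices are distinct, and $L(q_i)$ contains exactly $j_{i-1}$ and $j_i$ among them. The vertices $q_i$ and the bars $P_{j_i}$ therefore induce a hole of length $n\ell/2>\ell$, a contradiction. So (F4) holds, and **the "only if" half of the theorem is proved.**

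## 8. The converse

No vertex of a hole dominates another, so a hole meets each chain at most once. In a blow-up of an $\ell$-cycle, it must therefore meet every chain exactly once, and has length $\ell$.

Let $G$ be a blow-up of a framework, and let $H$ be a hole. Write $W(T)$ for the union of the bags of $T$, and define $W(S)$ similarly.

Suppose $u,v,w$ are consecutive on $H$ and lie in $W_s,W_t,W_r$ respectively, where $r,s,t\in T$ and $s$ is an ancestor of $t$. Then $r$ is comparable with $t$ in $T$, and hence with $s$. So (B3) makes $u$ adjacent to $w$. (In the exceptional case, $r$ is a base vertex, $u=s$ and $v=t$, and the initial segment condition applies.) This is impossible.

It follows that no four consecutive vertices of $H$ lie in $W(T)$: apply the preceding paragraph to the middle two and the appropriate end. The same holds for $W(S)$.

If $H$ meets the bag of an interior vertex of a bar, it runs along that whole bar. Hence $H$ runs along an even number $n\ge2$ of distinct bars, joined alternately by links in $W(T)$ and $W(S)$. A link has length one if the corresponding ends of the bars are adjacent in $D$, and length two otherwise. If $n=2$, then $H$ has length $\ell$ by (1).

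Suppose $n\ge4$. Bars $P_i,P_j$ that are two apart in the cyclic order on $H$ have $e_{ij}=0$, since otherwise (B3) gives a chord. So $\ell$ is even, and all bars used have index greater than $m$. Every link thus has a middle vertex, lying in the bag of a common proper ancestor $q_i$ of two base vertices.

Two of the $q_i$ in the same tree are incomparable, since otherwise (B3) gives a chord. Thus $q_1,\dots,q_n$ is an alternating cycle, contrary to Lemma 13. This completes the proof of the theorem. ∎
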